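# Construction of explicit symplectic integrators in general relativity with two splitting parts: Reissner-Nordström black holes

Claude

*Autonomous unpublished manuscript*

## Abstract

Wang et al. built explicit symplectic integrators for charged particles near a magnetized Reissner-Nordström black hole by splitting the Hamiltonian into five parts. Later work reached three parts for the Schwarzschild black hole and regarded two as unavailable. We show that two parts suffice for both black holes, in proper time and on the original phase space, and that this number is minimal. In Kerr-Schild coordinates, one part is Larmor motion in flat spacetime. The other contains the whole effect of the hole's mass and charge, and its flow follows in closed form from a cubic equation. The resulting integrators have any even order, are regular on the future event horizon and on the polar axis, and are exact when the hole is removed. We prove a Hamiltonian error bound that decays as the inverse square of the distance. For scattering orbits, even the second-order method conserves the Hamiltonian between the asymptotic states to all orders in the step size. The construction also gives two parts for charged Vaidya black holes, three with a cosmological constant, and four for Kerr geodesics without a time transformation.

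*Unified Astronomy Thesaurus concepts:* Black hole physics (159); Computational methods (1965); Celestial mechanics (211)

## 1. Introduction

Geodesics of the Schwarzschild, Reissner-Nordström (RN) and Kerr metrics are integrable. An external magnetic field changes this situation for charged particles, whose orbits can be chaotic and can end in capture or in escape along the field lines (Kopáček et al. 2010; Stuchlík & Kološ 2016). Such orbits must be followed numerically over long times, a task for which symplectic integrators are well suited (Hairer et al. 2006).

Relativistic Hamiltonians are not sums of a function of momenta and a function of coordinates, so the ordinary leapfrog does not apply. One may use implicit methods, or double the phase space (Pihajoki 2015; Tao 2016; Christian & Chan 2021). In the second case, symplecticity on the original phase space can be recovered by an implicit projection (Jayawardana & Ohsawa 2023).

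Wang et al. (2021a, 2021b, 2021c) avoided both devices by splitting the Hamiltonian into several parts whose solutions are explicit functions of proper time. They needed four parts for the Schwarzschild black hole, five for the RN black hole, and six with a cosmological constant. Zhou et al. (2022) merged two of the Schwarzschild parts and found numerically that the resulting three-part splitting was the most accurate of those tested. The same merger reduces the RN count to four (see also Wu et al. 2022). Optimized compositions were applied by McLachlan (2022). Rotating black holes have been treated after a time transformation (Wu et al. 2021, 2022, 2024; Lu & Wu 2026).

Wang et al. (2021b, hereafter Paper II), Zhou et al. (2022) and Wu et al. (2022) all describe a splitting into two explicit parts as unavailable for these problems. Their splittings also contain a potential term that is singular on the horizon and on the polar axis.

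The first aim of this paper is to construct a two-part splitting without these singularities and to prove that it is minimal. The second is to establish its error behavior. Two classical ideas are used: the metric form of Kerr & Schild (1965), and the separation of an exactly solvable motion from its perturbation (Wisdom & Holman 1991). The new point is that the entire Kerr-Schild perturbation, including the Coulomb term, has an algebraic flow.

Section 2 rewrites the model of Paper II in Kerr-Schild variables. Section 3 constructs the integrators. Section 4 evaluates them and applies the construction to other black holes, and Section 5 gives the conclusions. All results are analytical, and no numerical experiments are reported.

## 2. Reissner-Nordström black holes

With $c=G=1$, the RN metric is

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1-\frac{2M}{r}+\frac{Q^2}{r^2}. \tag{1}
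$$

Following Paper II, we prescribe the potential $A_t=-Q/r$, $A_\phi=\tfrac12Br^2\sin^2\theta$. For a particle of unit mass and charge $q$, set $Q^*=qQ$ and $\beta=qB$. The Hamiltonian is

$$
K=\frac f2p_r^2-\frac{(E-Q^*/r)^2}{2f}+\frac{p_\theta^2}{2r^2}+\frac{(L-\frac12\beta r^2\sin^2\theta)^2}{2r^2\sin^2\theta}, \tag{2}
$$

where $E=-p_t$ and $L=p_\phi$. The independent variable is proper time $\tau$, and timelike orbits have $K=-1/2$. For $M=1$, this is Equation (10) of Paper II. We regard $M\ge0$, $Q$, $Q^*$ and $\beta$ as independent parameters.

Introduce the advanced time $v$ and a new radial momentum $w$:

$$
v=t+\int\frac{dr}{f},\qquad w=p_r+\frac{E-Q^*/r}{f}. \tag{3}
$$

The transformation is canonical, because

$$
-E\,dt+p_r\,dr=-E\,dv+w\,dr+\frac{Q^*}{rf}\,dr
$$

and the last term is an exact differential. The first two terms of Equation (2) become

$$
\frac f2w^2-\Big(E-\frac{Q^*}{r}\Big)w=\frac{(w-E)^2-E^2}{2}+\frac{Q^*w}{r}-\frac{Mw^2}{r}+\frac{Q^2w^2}{2r^2}. \tag{4}
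$$

Next, let $T=v-r$ and $\mathbf x=(x,y,z)=r\mathbf n$, where $\mathbf n$ is the unit vector with angles $(\theta,\phi)$. These are the Cartesian Kerr-Schild coordinates. Their conjugate momenta are $-E$ and $\mathbf p$, with

$$
w=E+\mathbf n\cdot\mathbf p,\qquad L=(\mathbf x\times\mathbf p)_z,\qquad |\mathbf p|^2=(w-E)^2+\frac{p_\theta^2}{r^2}+\frac{L^2}{r^2\sin^2\theta}. \tag{5}
$$

Finally, define

$$
\boldsymbol\beta=\beta\mathbf e_z,\qquad \mathbf Y=\boldsymbol\beta\times\mathbf x,\qquad \boldsymbol\Pi=\mathbf p-\tfrac12\mathbf Y. \tag{6}
$$

Then $|\boldsymbol\Pi|^2=|\mathbf p|^2-\beta L+\frac14\beta^2r^2\sin^2\theta$ and $\mathbf n\cdot\boldsymbol\Pi=\mathbf n\cdot\mathbf p$. Equations (2), (4) and (5) give

$$
K=\frac12\big(|\boldsymbol\Pi|^2-E^2\big)+\frac{Q^*w}{r}-\frac{Mw^2}{r}+\frac{Q^2w^2}{2r^2}. \tag{7}
$$

This expression is analytic for all $\mathbf x\ne0$. It extends Equation (2) to the axis and through the future event horizon.

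## 3. Construction of explicit symplectic integrators

We call a Hamiltonian *explicitly integrable* if each of its solutions is an elementary function of $\tau$, that is, a finite combination of algebraic functions, exponentials and logarithms. The splitting parts of Paper II have this property.

Separate Equation (7) as

$$
K=K_1+K_2,\qquad K_1=\frac12\big(|\boldsymbol\Pi|^2-E^2\big),\qquad K_2=\frac{Q^*w}{r}-\frac{Mw^2}{r}+\frac{Q^2w^2}{2r^2}. \tag{8}
$$

Denote the two flows by $\Phi_1^\tau$ and $\Phi_2^\tau$. A subscript 0 marks initial values.

The canonical equations of $K_1$ are $\dot T=E$, $\dot E=0$, $\dot{\mathbf x}=\boldsymbol\Pi$ and $\dot{\boldsymbol\Pi}=\boldsymbol\Pi\times\boldsymbol\beta$. With $W=\Pi_x+i\Pi_y$, their solution is the Larmor motion

$$
\Phi_1^\tau:\quad
\begin{aligned}
x+iy&=x_0+iy_0+W_0\,\frac{1-e^{-i\beta\tau}}{i\beta}, & W&=W_0e^{-i\beta\tau},\\
z&=z_0+\tau\Pi_{z0},\qquad T=T_0+\tau E, & \Pi_z&=\Pi_{z0}.
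\end{aligned} \tag{9}
$$

The quotient equals $\tau$ when $\beta=0$.

In the canonical variables $(v,r,\theta,\phi;-E,w,p_\theta,L)$, the part $K_2$ depends only on the pair $(r,w)$. Its flow therefore conserves $v$, $E$, $\mathbf n$ and $\mathbf x\times\mathbf p$. By rotational invariance, this also holds on the axis. Put $u=w/r$. The conserved value of $K_2$ is

$$
k=Q^*u-Mru^2+\tfrac12Q^2u^2, \tag{10}
$$

and the canonical equations read

$$
r\dot r=Q^*-2Mru+Q^2u,\qquad r\dot w=Q^*u-Mru^2+Q^2u^2.
$$

Hence $r\dot u=\dot w-u\dot r=Mu^2$. To solve these equations, introduce an auxiliary variable $\sigma$ by $d\tau=r\,d\sigma$, and let a prime denote $d/d\sigma$. Then

$$
r'=Q^*-2Mru+Q^2u,\qquad u'=Mu^2. \tag{11}
$$

One more differentiation gives

$$
r''=-2Mur'+(Q^2-2Mr)Mu^2=-2M\big(Q^*u-Mru^2+\tfrac12Q^2u^2\big)=-2Mk.
$$

Thus $r''$ is constant. With $\nu=Q^*-2Mw_0+Q^2u_0$, we obtain

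$$
r=r_0+\nu\sigma-Mk\sigma^2,\qquad w=\frac{r\,u_0}{1-Mu_0\sigma}, \tag{12}
$$

$$
\tau=r_0\sigma+\tfrac12\nu\sigma^2-\tfrac13Mk\sigma^3. \tag{13}
$$

Like Barker's equation for a parabolic Kepler orbit, Equation (13) is a cubic. Its leading coefficients may vanish, so we solve for a reciprocal variable. Set

$$
\sigma=\frac{\tau}{r_0\eta},\qquad \alpha=\frac{\nu\tau}{r_0^2},\qquad \gamma=\frac{Mk\tau^2}{r_0^3}. \tag{14}
$$

Equation (13) becomes

$$
g(\eta)\equiv\eta^3-\eta^2-\tfrac12\alpha\eta+\tfrac13\gamma=0.
$$

The substitution $\eta=\frac13+\frac23\sqrt{1+3\alpha/2}\;\mathcal C$ reduces it to $4\mathcal C^3-3\mathcal C=\zeta$, where

$$
\zeta=\frac{1+\frac94\alpha-\frac92\gamma}{(1+\frac32\alpha)^{3/2}}.
$$

For $\zeta>-1$, the largest real root is

$$
\eta=\frac13+\frac23\sqrt{1+\tfrac32\alpha}\;\mathcal C,\qquad
\mathcal C=\begin{cases}\cos(\frac13\arccos\zeta),&\zeta\le1,\\[2pt] \cosh(\frac13\operatorname{arccosh}\zeta),&\zeta\ge1.\end{cases} \tag{15}
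$$

The two expressions for $\mathcal C$ form one analytic function on $\zeta>-1$.

We now check that this is the required root whenever

$$
\varepsilon\equiv\frac{|\tau|}{r_0^2}\Big(|Q^*|+2M|w_0|+\frac{Q^2|w_0|}{r_0}\Big)\le\frac14. \tag{16}
$$

Equations (10) and (14) imply

$$
|\alpha|\le\varepsilon\le\tfrac14,\qquad |\gamma|\le\tfrac12\varepsilon^2\le\tfrac1{32},\qquad \frac{M|u_0\tau|}{r_0}\le\tfrac12\varepsilon\le\tfrac18.
$$

Consequently $1+3\alpha/2>0$ and $\zeta>0$. Moreover, $g(3/4)\le-7/192$, and $dg/d\eta\ge1/16$ for $\eta\ge3/4$. There is therefore exactly one root above $3/4$. It is simple and is the largest real root, so it is given by Equation (15). It depends analytically on $\tau$ and the initial data, and equals 1 at $\tau=0$. For this root,

$$
\frac r{r_0}=1+\frac\alpha\eta-\frac\gamma{\eta^2}\ge\frac{11}{18},\qquad 1-Mu_0\sigma\ge\frac56.
$$

These inequalities also hold at all intermediate times, so the solution meets no singularity.

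The remaining variables follow from the conserved quantities:

$$
\Phi_2^\tau:\quad \mathbf x=r\mathbf n_0,\qquad T=T_0+r_0-r,\qquad
\mathbf p=(w-E)\mathbf n_0+\frac{r_0}{r}\big[\mathbf p_0-(\mathbf n_0\cdot\mathbf p_0)\mathbf n_0\big]. \tag{17}
$$

In practice one evaluates Equations (14), (15), (12) and (17). No iteration is needed, and $\sigma$ is eliminated within the substep, which advances exactly the prescribed proper time.

Both flows are symplectic, and so is every composition

$$
S(h)=\Phi_1^{c_lh}\circ\Phi_2^{d_lh}\circ\cdots\circ\Phi_1^{c_1h}\circ\Phi_2^{d_1h},\qquad \sum_i c_i=\sum_i d_i=1, \tag{18}
$$

with real coefficients. The second-order method is

$$
S_2(h)=\Phi_1^{h/2}\circ\Phi_2^{h}\circ\Phi_1^{h/2}. \tag{19}
$$

All even orders follow from the recursion of Yoshida (1990):

$$
S_{m+2}(h)=S_m(\lambda h)\circ S_m\big((1-2\lambda)h\big)\circ S_m(\lambda h),\qquad \lambda=\frac1{2-2^{1/(m+1)}}. \tag{20}
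$$

The optimized two-part coefficients of Blanes & Moan (2002), and those of Laskar & Robutel (2001) for perturbed systems, can also be inserted directly in Equation (18). We have proved the following result.

**Theorem 1.** *For all $M\ge0$, $Q$, $Q^*$ and $\beta$, the Hamiltonian of Paper II is the sum of the two explicitly integrable parts in Equation (8). Their flows are given by Equation (9) and by Equations (12)–(17). The methods (18)–(20) are explicit and symplectic on the original phase space, with a constant step in proper time. They are analytic wherever $r>0$ and the substeps of $K_2$ satisfy condition (16).*

## 4. Analytical results

We first examine the number of parts and the errors of the new methods. We then apply the construction to other spacetimes.

### 4.1. Evaluations of the new algorithms

**Number of parts.** A splitting with only one part would mean that $K$ itself is explicitly integrable. We exclude this by reducing a family of orbits to Kepler's equation, whose lack of an elementary solution goes back to Liouville (1837).

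Recall that a function is *Liouvillian* if it is obtained from constants by finitely many algebraic operations, integrations and exponentiations. Elementary functions are Liouvillian. We use the following criterion (Srinivasan 2017): if $\dot X=R(X)$, with $R$ a complex rational function, has a nonconstant Liouvillian solution, then

$$
\frac1R=\frac{dU}{dX}\qquad\text{or}\qquad \frac1R=\frac1{bU}\frac{dU}{dX} \tag{21}
$$

for a rational function $U$ and a constant $b\neq0$.

Let $M>0$. By axial symmetry, the set $x=y=p_x=p_y=0$ is invariant. On it, $K$ equals the left side of Equation (4), so $\dot r=fw-(E-Q^*/r)$. For $K=-1/2$, this gives

$$
(r\dot r)^2=\kappa^2r^2+2(M-EQ^*)r+Q^{*2}-Q^2,\qquad \kappa^2=E^2-1.
$$

Choose $E>1$ with $EQ^*\ne M$, and start outside the horizon at a radius where the right side is positive. With $d\tau=r\,d\sigma$, we have $r''=\kappa^2r+M-EQ^*$. Therefore

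$$
r=r_c+C_1X+\frac{C_2}{X},\qquad X=e^{\kappa\sigma},\qquad r_c=\frac{EQ^*-M}{\kappa^2}\ne0,
$$

where $C_1$ and $C_2$ are not both zero. If $r(\tau)$ were Liouvillian, then $X(\tau)$, which is algebraic in $r$, would be Liouvillian too. It satisfies $\dot X=R(X)$ with

$$
\frac1{R(X)}=\frac1\kappa\Big(\frac{r_c}{X}+C_1+\frac{C_2}{X^2}\Big).
$$

This function has a nonzero residue, so it is not the derivative of a rational function. A logarithmic derivative of a rational function has only simple poles and vanishes at infinity, which would force $C_1=C_2=0$. Both alternatives in Equation (21) fail.

**Theorem 2.** *For every $M>0$, $Q$, $Q^*$ and $\beta$, the Hamiltonian $K$ has timelike solutions for which $r(\tau)$ is not Liouvillian. Hence the minimal number of explicitly integrable parts of $K$ is exactly two.*

An elementary change of phase-space variables cannot lower this number, since $r$ would be an elementary function of the new variables.

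After adjacent substeps are merged, $S_2$ uses two flows per step and $S_4$ uses six. The corresponding methods of Paper II use eight and twenty-four.

**Exact properties and convergence.** Both flows conserve $E$ and $L$. For $\beta=0$, both conserve the whole vector $\mathbf x\times\mathbf p$, so the orbital plane and the Carter constant are preserved exactly.

For $M=Q=Q^*=0$, the methods are exact for every $\beta$ and $h$. In the same limit, the second-order method of Paper II reduces on the equator to the leapfrog for the potential $(L-\beta r^2/2)^2/(2r^2)$, which is not exact.

We say that the method (18) has order $m$ if its coefficients satisfy the order conditions for two arbitrary noncommuting operators. Both vector fields are analytic for $r>0$. The standard convergence theorem for one-step methods therefore gives a global error $O(h^m)$ on every compact orbit segment in this region. This includes segments that cross the axis or the future event horizon.

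**Hamiltonian errors.** Fix a unit of length and a number $P>0$, and suppose $M,|Q|,|Q^*|,|\beta|\le P$. Let

$$
\mathcal D(P)=\{\,r\ge1/P,\ \ |E|\le P,\ \ |L|\le P,\ \ |\boldsymbol\Pi|\le P\,\}.
$$

This set is unbounded in space and need not avoid the horizon or the axis. Write $Z_{j+1}=S(h)Z_j$ for a numerical orbit and $r_j$ for its radii.

**Theorem 3.** *Let $S(h)$ have order $m$, and let $N>m$ be an integer. There are positive constants $h_0$ and $C$, depending only on $P$, $N$ and the coefficients of the method, with the following property. If $0<h\le h_0$ and $Z_0,\dots,Z_J\in\mathcal D(P)$, then*

$$
|K(Z_J)-K(Z_0)|\le C\,(M+Q^2+|Q^*|)\left[h^m\Big(\frac1{r_0^2}+\frac1{r_J^2}\Big)+h^{N+1}\sum_{j=0}^{J-1}\frac1{r_j^2}\right]. \tag{22}
$$

*Proof.* Let $\mathcal A=\{\cdot,K_1\}$ and $\mathcal B=\{\cdot,K_2\}$ be the derivatives along the two flows, and put $s=1/r$. Let $\mathcal P$ be the algebra of polynomials in $s$, $E$, the four parameters, and the components of $\mathbf n$, $\boldsymbol\Pi$ and $\mathbf Y$. Define

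$$
\mathcal I=s^2\,(M\mathcal P+Q^2\mathcal P+Q^*\mathcal P).
$$

Equations (5) and (6) imply $|\mathbf Y+\boldsymbol\Pi|^2=|\boldsymbol\Pi|^2+2\beta L$. Thus $\mathbf Y$ is bounded on $\mathcal D(2P)$. Every element of $\mathcal I$ is therefore bounded there by a constant times $\mu r^{-2}$, where $\mu=M+Q^2+|Q^*|$.

The partial derivatives of $K_2(r,w)$ are

$$
G_w=s(Q^*-2Mw+Q^2sw),\qquad G_r=-s^2(Q^*w-Mw^2+Q^2sw^2),
$$

with $w=E+\mathbf n\cdot\boldsymbol\Pi$. Both $G_r$ and $sG_w$ belong to $\mathcal I$. The canonical equations give $\mathcal AE=\mathcal BE=0$ and

$$
\begin{aligned}
\mathcal As&=-s^2\,\mathbf n\cdot\boldsymbol\Pi, & \mathcal Bs&=-s^2G_w,\\
\mathcal A\mathbf n&=s[\boldsymbol\Pi-(\mathbf n\cdot\boldsymbol\Pi)\mathbf n], & \mathcal B\mathbf n&=0,\\
\mathcal A\mathbf Y&=\boldsymbol\beta\times\boldsymbol\Pi, & \mathcal B\mathbf Y&=sG_w\mathbf Y,\\
\mathcal A\boldsymbol\Pi&=\boldsymbol\Pi\times\boldsymbol\beta, & \mathcal B\boldsymbol\Pi&=-G_r\mathbf n-sG_w[\boldsymbol\Pi-(\mathbf n\cdot\boldsymbol\Pi)\mathbf n+\mathbf Y].
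\end{aligned} \tag{23}
$$

It follows that both operators map $\mathcal P$ into $\mathcal P$ and $\mathcal I$ into $\mathcal I$. In addition,

$$
\mathcal BK=-\mathcal AK=\{K_1,K_2\}=\boldsymbol\Pi\cdot\mathcal B\boldsymbol\Pi\in\mathcal I. \tag{24}
$$

The Baker-Campbell-Hausdorff formula represents $S(h)$ formally as the flow of a modified Hamiltonian

$$
\widetilde K=K+\sum_{i\ge m}h^iK^{(i)}
$$

(Hairer et al. 2006, Chapters III and IX). Each $K^{(i)}$ is a linear combination of products of $\mathcal A$ and $\mathcal B$ applied to $\{K_1,K_2\}$, so it lies in $\mathcal I$. Let $\widetilde K_N$ be the truncation to $i<N$. Since $\widetilde K\circ S(h)=\widetilde K$ as a formal series, the Taylor coefficients of $\widetilde K_N\circ S(h)-\widetilde K_N$ vanish through degree $N$ in $h$.

It remains to bound the remainder. The rates of change of $\mathbf x$ and $\boldsymbol\Pi$ along either flow are bounded on $\mathcal D(2P)$. Hence, for small $h_0$, all substeps starting from $Z_j$ remain in $\mathcal D(2P)$, satisfy condition (16), and have $r\ge r_j/2$.

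Expand $\widetilde K_N(S(h)Z_j)$ by Taylor's formula along the last substep. Expand each resulting term, other than the remainders, along the preceding substep, and continue in this way, always through total degree $N$ in $h$. The polynomial part equals $\widetilde K_N(Z_j)$. Each of the finitely many remainders is a constant times $h^{N+1}$ times a nonempty product of $\mathcal A$ and $\mathcal B$, applied to $K$ or some $K^{(i)}$ and evaluated at a point of a substep. By Equations (23) and (24), these functions belong to $\mathcal I$. Thus

$$
|\widetilde K_N(Z_{j+1})-\widetilde K_N(Z_j)|\le C\mu\,h^{N+1}r_j^{-2}.
$$

Summing over $j$, and using $|\widetilde K_N-K|\le C\mu h^mr^{-2}$ at the two endpoints, proves Equation (22). ∎

For any numerical orbit that stays in $\mathcal D(P)$, Equation (22) bounds the Hamiltonian error by $O(h^m)$ over proper times up to $h^{m-N}$. For escaping orbits, the factor $r^{-2}$ yields a statement valid for all times. Benettin & Giorgilli (1994) used modified Hamiltonians in this way for nonrelativistic scattering. Here the force is long-ranged and the asymptotic motion is a gyration.

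Call an exact orbit a *scattering orbit* if it lies in some $\mathcal D(P)$ for all real $\tau$ and $\mathbf x/\tau\to\mathbf V_\pm\ne0$ as $\tau\to\pm\infty$.

**Corollary.** *Let $Z_j$, $j\in\mathbb Z$, be the numerical orbit with the same state at $\tau=0$ as a scattering orbit. For sufficiently small $h$, it escapes in both time directions, and the limits $K_\pm=\lim_{j\to\pm\infty}K(Z_j)$ exist. For every $N$,*

$$
K_+-K_-=O(h^N)\qquad(h\to0). \tag{25}
$$

*Proof.* Put $V=|\mathbf V_+|$ and $\mathbf e=\mathbf V_+/V$. If $\beta\neq0$, boundedness of $\mathbf Y$ forces $\mathbf e$ to be parallel to the axis. In all cases, $\Phi_1$ conserves $|\boldsymbol\Pi|$ and $\mathbf e\cdot\boldsymbol\Pi$. Along $\Phi_2$, Equation (23) gives $\dot{\boldsymbol\Pi}=O(r^{-2})$, while $\dot{\mathbf x}=G_w\mathbf n=O(r^{-1})$. On the exact orbit, $\mathbf e\cdot\boldsymbol\Pi$ therefore converges, and its limit is $V$.

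These estimates also give a constant $C'$ for one numerical step from $\mathcal D(2P)$. The quantities $|\boldsymbol\Pi|$ and $\mathbf e\cdot\boldsymbol\Pi$ change by at most $C'h/r_j^2$. The increment of $\mathbf e\cdot\mathbf x$ differs from $h\,\mathbf e\cdot\boldsymbol\Pi_j$ by at most $C'h/r_j$. Take $h\le1$, and choose $\rho\ge1/P$ so large that

$$
\frac{C'}{\rho}<\frac V4,\qquad C'\Big(\frac1{\rho^2}+\frac4{V\rho}\Big)<\min\Big(\frac P2,\frac V4\Big). \tag{26}
$$

At some time $\tau_1>0$, the exact orbit has $\mathbf e\cdot\mathbf x>\rho$ and $\mathbf e\cdot\boldsymbol\Pi>3V/4$. By convergence on a finite interval, for small $h$ the numerical orbit lies in $\mathcal D(3P/2)$ up to $j_1=\lceil\tau_1/h\rceil$ and satisfies the same two inequalities at $j_1$.

We claim that, for all $j\ge j_1$,

$$
Z_j\in\mathcal D(2P),\qquad \mathbf e\cdot\mathbf x_j\ge\rho+\tfrac14(j-j_1)hV. \tag{27}
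$$

Suppose this holds up to index $j$. Then $\sum_{i=j_1}^jh\,r_i^{-2}\le\rho^{-2}+4/(V\rho)$. Equation (26) gives $|\boldsymbol\Pi_{j+1}|\le2P$ and $\mathbf e\cdot\boldsymbol\Pi_j\ge V/2$. The next increment of $\mathbf e\cdot\mathbf x$ is thus at least $hV/4$, which completes the induction.

The inverse of $S(h)$ is the reversed composition with step $-h$, so the same argument applies to the past. Hence $\sum_{j\in\mathbb Z}h\,r_j^{-2}$ is bounded independently of $h$. Theorem 3, applied to the tails, shows that the limits exist. Applied between indices tending to $-\infty$ and $+\infty$, it gives Equation (25). ∎

At infinity $K=(|\boldsymbol\Pi|^2-E^2)/2$, and $E$ is conserved exactly. The outgoing speed therefore equals the incoming speed to all orders in $h$, even for $S_2$. The corollary does not assert this accuracy for the direction of motion.

### 4.2. Applications

**Time-dependent mass and charge.** The charged Vaidya spacetime (Bonnor & Vaidya 1970) has

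$$
ds^2=-\Big(1-\frac{2M(v)}r+\frac{Q(v)^2}{r^2}\Big)dv^2+2\,dv\,dr+r^2(d\theta^2+\sin^2\theta\,d\phi^2),
$$

with $A_v=-Q(v)/r$. Let $M(v)>0$ and $Q(v)$ be given smooth functions, and retain the same $A_\phi$. The Hamiltonian is again Equation (8), with coefficients depending on $v=T+r$. The flow $\Phi_1$ is unchanged.

Since $v$ is constant along $\Phi_2$, the coefficients are constant during each such substep. Equations (12)–(16) remain exact. The only new equation is $\dot E=\partial K_2/\partial v$, which gives

$$
E=E_0+\frac{dQ^*}{dv}I_1-\frac{dM}{dv}I_2+Q\frac{dQ}{dv}I_3,
$$

where $I_1=\int u\,d\tau$, $I_2=\int ru^2d\tau$ and $I_3=\int u^2d\tau$.

From Equations (11) and (12),

$$
\ell\equiv\int u\,d\sigma=-\frac{\ln(1-Mu_0\sigma)}{M},\qquad \int u^2d\sigma=\frac{u-u_0}{M}.
$$

Integrate the first of Equations (11) in $\sigma$, and integrate Equation (10) once in $\sigma$ and once in $\tau$. The results are

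$$
I_1=\frac{Q^*\sigma+Q^2\ell-(r-r_0)}{2M},\qquad
I_3=\frac1M\Big[Q^*\ell+\frac{Q^2(u-u_0)}{2M}-k\sigma\Big],\qquad
I_2=\frac{Q^*I_1+\frac12Q^2I_3-k\tau}{M}.
$$

Using the updated $E$ in Equation (17) completes the flow. Two parts thus suffice for these nonstationary black holes.

**Cosmological constant.** Replacing $f$ by $f-\Lambda r^2/3$ adds $K_3=-\Lambda r^2w^2/6$ to Equation (8). Its flow conserves $rw$, and

$$
r=r_0\exp\big(-\tfrac13\Lambda r_0w_0\tau\big),\qquad w=\frac{r_0w_0}{r}.
$$

Equation (17) again supplies the other variables. The magnetized RN-(anti-)de Sitter problem therefore needs at most three parts.

**Kerr black holes.** For spin parameter $a$, the Cartesian Kerr-Schild coordinates are

$$
T=v-r,\qquad x+iy=(r+ia)\sin\theta\,e^{i\phi},\qquad z=r\cos\theta.
$$

This transformation has an explicit inverse, since $r^4-(|\mathbf x|^2-a^2)r^2-a^2z^2=0$. Let $w$ be conjugate to $r$ in the coordinates $(v,r,\theta,\phi)$, and put $\chi=a\cos\theta$. The Kerr-Schild form of the geodesic Hamiltonian is

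$$
H=\frac12\big(|\mathbf p|^2-E^2\big)-\frac{Mr}{r^2+\chi^2}\,w^2. \tag{28}
$$

The denominator $r^2+\chi^2$ is the obstacle that led Wu et al. (2021) to a time transformation. It can instead be handled by the identity

$$
\frac r{r^2+\chi^2}=\frac{4r^5}{(r^2+\chi^2)(r^2-\chi^2)^2}-\frac{3r-2\chi}{2(r-\chi)^2}-\frac{3r+2\chi}{2(r+\chi)^2}. \tag{29}
$$

To verify it, note that the last two fractions sum to $r(3r^2-\chi^2)/(r^2-\chi^2)^2$, and that $4r^4-(r^2-\chi^2)^2=(r^2+\chi^2)(3r^2-\chi^2)$.

Work in the region $r>|a|$, which contains the event horizon and the exterior when $|a|<M$. Define

$$
\xi_1=\frac13\Big(r+\frac{\chi^2}r\Big)^{3/2},\qquad \xi_\pm=\frac{2\sqrt2}{27}(3r\mp5\chi)\sqrt{3r\mp2\chi}.
$$

Their radial derivatives are positive:

$$
\partial_r\xi_1=\frac{(r^2-\chi^2)\sqrt{r^2+\chi^2}}{2r^{5/2}},\qquad \partial_r\xi_\pm=\frac{\sqrt2\,(r\mp\chi)}{\sqrt{3r\mp2\chi}}.
$$

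Equations (28) and (29) now give

$$
H=\frac12\big(|\mathbf p|^2-E^2\big)-M\Big(\frac w{\partial_r\xi_1}\Big)^2+M\Big(\frac w{\partial_r\xi_+}\Big)^2+M\Big(\frac w{\partial_r\xi_-}\Big)^2. \tag{30}
$$

The first part is free motion. For each of the other three, replace the coordinate $r$ by the corresponding $\xi$. The new momenta are $p_\xi=w/\partial_r\xi$ and $p_\theta-p_\xi\,\partial_\theta\xi$, and the part becomes $\pm Mp_\xi^2$. Its flow adds $\pm2Mp_\xi\tau$ to $\xi$ and leaves all other new variables fixed.

The return to $r$ is explicit. For $\xi_1$,

$$
r=\tfrac12\Big[(3\xi_1)^{2/3}+\sqrt{(3\xi_1)^{4/3}-4\chi^2}\Big].
$$

For $\xi_\pm$, we have $r=(\omega^2\pm2\chi)/3$, where $\omega=\sqrt{3r\mp2\chi}$ solves

$$
\omega^3\mp3\chi\omega=\frac{27\,\xi_\pm}{2\sqrt2}.
$$

Since $\omega>\sqrt{|\chi|}$ and the left side is increasing on that range, $\omega$ is the largest real root, given by Cardano's formula. Equation (30) is thus a splitting into four parts with algebraic flows in proper time, valid while the substeps remain in $r>|a|$.

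**Table 1.** Numbers of explicitly integrable parts in proper time. The first three rows include the magnetic field. Numbers in parentheses follow from the merger of Zhou et al. (2022).

| Black hole | Earlier splittings | This paper |
|---|---|---|
| Schwarzschild | 4 (3) | 2, minimal |
| RN | 5 (4) | 2, minimal |
| RN-(anti-)de Sitter | 6 (5) | 3 |
| Charged Vaidya | not treated in the cited works | 2 |
| Kerr, geodesics | time transformation required | 4 |

## 5. Conclusions

The Hamiltonian of a charged particle near a magnetized RN black hole is the sum of a flat-space Larmor part and a Kerr-Schild part. Both flows are elementary functions of proper time. This lowers the five parts of Paper II to two, which is the least possible number.

The resulting explicit symplectic integrators pass through the polar axis and the future event horizon. Their Hamiltonian error bound is proportional to $M+Q^2+|Q^*|$ and decays as $r^{-2}$. On scattering orbits, the net Hamiltonian error is smaller than every power of the step size.

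These results do not show that the new methods are more accurate at equal cost on every bound orbit. For example, equatorial circular orbits are exact equilibria of the reduced five-part scheme. Such comparisons require numerical tests. We also leave open whether the three-part and four-part splittings of Section 4.2 are minimal.
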